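\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bL}{\mathbb L}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathbf k}
\newcommand{\sm}{\mathsf m}
\newcommand{\cL}{\mathcal L}
\newcommand{\Nik}{\mathbb N_{\vec r,d}(\vec\beta,L)}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\title{Adaptation to anisotropy and to the noise distribution\\ in regression via level-wise selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study regression with random design under $\bL_p$-loss, $1\le p\le\infty$, over the anisotropic Nikolskii classes. The symmetric density of the noise is unknown, and it may be heavy-tailed, discontinuous or unbounded. We construct a single estimator, depending neither on the class, nor on $p$, nor on the noise, and we show that it attains the rate which is minimax when all three are known. The noise may have any regular density, or any piecewise smooth density whose Hellinger modulus has a power order $\alpha<2$; in the second case the norm indices of the class are assumed to be at least $\alpha$. The rates are found for all smoothness parameters, including the critical boundary and the classes of unbounded functions. The latter give rise to a zone with no counterpart in the white noise model. There a moment of arbitrarily small order is used, and elsewhere regular noise needs no moment. For noises with infinite Kullback--Leibler divergence, such as the uniform one, a logarithmic gap remains in the sparse zones. These results answer the four problems on regression posed by Lepski, the last one for the family of noises just described.
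\end{abstract}

\section{Introduction}

Let $Q=[0,1)^d$, $d\ge1$. We write $|E|$ for the Lebesgue measure of $E\subset Q$, $\|\cdot\|_p$ for the norm of $\bL_p(Q)$, and $\{u>t\}$ for $\{x\in Q:u(x)>t\}$. For a random variable $Z$ put $\|Z\|_{(m)}=(\bE|Z|^m)^{1/m}$. For probability densities $\varrho,\nu$ on $\bR$ put
\[
\hh^2(\varrho,\nu)=\frac12\int(\sqrt\varrho-\sqrt\nu)^2,\qquad H_\varrho(t)=\hh^2\big(\varrho,\varrho(\cdot-t)\big).
\]

\subsection{Statistical model and $\bL_p$-risk}

We observe the pairs $(X_i,Y_i)$, where
\begin{equation}\label{model}
Y_i=f(X_i)+\xi_i,\qquad i=1,\dots,4n .
\end{equation}
The $X_i$ are i.i.d.\ with a density $g$ on $Q$ satisfying $0<g_*\le g\le g^*<\infty$. The $\xi_i$ are i.i.d., independent of the design, with a symmetric density $\varrho$. None of $g,g_*,g^*,\varrho$ is known. The factor $4$ only reflects that the sample will be cut into four groups of size $n$.

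An integer $q\ge1$ is fixed throughout. The risk of an estimator and the minimax risk on a class $\mathbb F$ are
\[
\mathcal R^{(p)}_n[\hat f;f]=\big(\bE\|\hat f-f\|_p^q\big)^{1/q},\qquad
\phi_n(\mathbb F,\varrho,p)=\inf_{\tilde f}\sup_{f\in\mathbb F}\mathcal R^{(p)}_n[\tilde f;f].
\]
The estimators in the infimum may use $\mathbb F$, $\varrho$, $g$ and $p$.

\subsection{Adaptive estimation}

We call an estimator \emph{optimally adaptive} over a collection of triples $(\mathbb F,\varrho,p)$ if, for each triple, its maximal risk is $O(\phi_n(\mathbb F,\varrho,p))$ as $n\to\infty$. Here $\mathbb F$ runs through the anisotropic Nikolskii classes $\Nik$, whose members have smoothness $\beta_j$ in the $j$th direction, measured in $\bL_{r_j}$.

Having solved the corresponding problem for white noise, Lepski \cite[Section~4]{L15} asked four questions about the model \eqref{model}. We keep his numbering.
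\begin{itemize}
\item[V.] Does an optimally adaptive estimator exist over the Nikolskii scale when the noise is regular? How many moments of the noise are needed, and does their number depend on $p$?
\item[VI.] Does one exist over the anisotropic H\"older scale for Cauchy noise? The same question for the Nikolskii scale was judged to be beyond the available tools.
\item[VII.] For uniform noise, and for $\varrho_\gamma(y)\propto e^{-|y|^\gamma}$ with $0<\gamma<1/2$, what are the minimax rates over anisotropic H\"older classes, and can they be attained adaptively?
\item[VIII.] Can one estimator adapt both to a scale of classes and to the noise, regular or irregular, with or without moments?
\end{itemize}

\subsection{Historical notes}

\paragraph{Anisotropic classes.}
In white noise, the dense and sparse rates and estimators attaining them up to logarithms are due to Kerkyacharian, Lepski and Picard \cite{KLP01,KLP08}. Goldenshluger and Lepski \cite{GL14} treated density estimation on $\bR^d$, also up to logarithms. In \cite{L15} the logarithms were removed in white noise, except on two boundaries, by an estimator depending on $p$. These procedures compare two kernel estimators through a third one, and this step relies on linearity. Linear estimators fail under heavy tails, and they miss the faster rates that irregular noise allows.

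\paragraph{Heavy tails.}
Brown, Cai and Zhou \cite{BCZ} combine local medians with wavelet thresholding in dimension one. Chichignoud and Lederer \cite{CLe} study pointwise adaptive $M$-estimators. Chichignoud and Loustau \cite{CLo} select anisotropic bandwidths of $M$-estimators with a smooth loss, over bounded classes with one norm index. Li and Neykov \cite{LN} describe the $\bL_2$ rate on a given star-shaped class, under a finite variance and a Bernstein-type condition on the class.

\paragraph{Irregular noise.}
Chichignoud \cite{Ch} considers multiplicative uniform noise and isotropic H\"older classes. Jirak, Meister and Rei\ss\ \cite{JMR} adapt to the smoothness of a univariate H\"older function and to the sharpness of one-sided errors. The $\rho$-estimators of Baraud, Birg\'e and Sart \cite{BBS,BB} handle very general unknown noise, in Hellinger loss. If $H_\varrho(t)\asymp|t|^\alpha$ near zero, that loss behaves like $\int(|\hat f-f|\wedge1)^\alpha$, which does not control $\|\hat f-f\|_p$ at the right rate for $p>\alpha$.

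\paragraph{Unbounded functions.}
For univariate Besov balls and $p=2$, Baraud \cite{Ba} obtained the usual rate above a certain smoothness, and Birg\'e \cite{Bi04} explained the slower rates that occur below it. Krieg, Novak and Sonnleitner \cite{KNS} recover isotropic Sobolev functions from noiseless i.i.d.\ points without logarithmic loss. DeVore et al.\ \cite{DNPPS} connect the noisy and noiseless rates for isotropic classes of continuous functions and Gaussian noise.

\subsection{Objectives}

We treat the four problems with one estimator. Theorems \ref{th:lower} and \ref{th:upper} give the rates and the precise conditions. Within the noise families considered there, the noise enters the rates only through the exponent $\alpha$ in $H_\varrho(t)\asymp|t|^\alpha$.

The method does not work with the $\bL_p$-norm directly. For each dyadic \emph{level} $\lambda$ we look for an estimator whose error exceeds a multiple of $\lambda$ on as small a set as possible. This is a selection problem that robust tests can solve for any noise. The estimators of the different levels are then glued together point by point. The result controls the whole distribution function of $|\hat f-f|$, and hence all $\bL_p$-norms at once.

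Several tools are borrowed. The tournaments are those of Le Cam and Birg\'e \cite{Bi06}, and the bounded Hellinger statistic comes from \cite{BBS,BB}. The gluing is Lepski's method in the form of an intersection of intervals \cite{L90,GN}. The oracle bandwidths follow the paths used in \cite{KLP01,GL14,L15}. At large levels we use a variant of the least median fit \cite{Ro}, on cells whose size follows the design as in \cite{KNS}.

\subsection{Organization of the paper}

Section \ref{sec:rule} presents the selection rule and its oracle inequalities, Theorem \ref{th:oracle}. Section \ref{sec:adapt} contains the lower bound, the adaptation to the noise and the upper bound. Section \ref{sec:open} lists what remains open. The theorems are proved in Sections \ref{sec:p1}--\ref{sec:p3} and the technical lemmas in the Appendix. The letters $c,C$ denote positive constants that do not depend on $n$ or $f$ and may change from line to line. The sample size is always assumed to be large enough.

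\section{Selection rule and level-wise oracle inequalities}\label{sec:rule}

Fix an integer $\ell\ge1$, which will bound the smoothness, and put $A=q(\ell+1)+3$ and $J=\lfloor\log_2n\rfloor$. A \emph{level} is a power of two $\lambda\ge n^{-\ell}$. It is \emph{low} if $\lambda\le\log^2n$ and \emph{high} if $\log^2n<\lambda\le n$. A \emph{mesh} is a power of two $\eta\in[n^{-\ell-1},n]$.

The rule of this section uses groups 3 and 4 of the sample. It has two inputs: a system of scores, and integers $N_\lambda\ge2q$ attached to the high levels. They are regarded as deterministic here. In Section \ref{sec:adapt} they will be computed from groups 1 and 2.

\subsection{Piecewise polynomials}

A \emph{cell of shape} $\kk\in\{0,1,\dots\}^d$ is a dyadic rectangle of $Q$ with sides $2^{-k_j}$. Its volume is $v_\kk=2^{-|\kk|}$, where $|\kk|=\sum k_j$. By a polynomial we mean one of degree less than $\ell$ in each variable. Let $\mathcal V_\kk$ be the space of functions that are polynomial on each cell of shape $\kk$, and let $\Pi_\kk$ be the orthogonal projection onto it. This projection is a product of one-dimensional projections $\Pi^j_{k_j}$. Therefore
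\begin{equation}\label{proj}
\Pi_\kk\Pi_{\kk'}=\Pi_{\kk\wedge\kk'},\qquad \sup_R|\Pi_\kk u|\le\frac{C_\Pi}{|R|}\int_R|u|
\end{equation}
for each cell $R$ of shape $\kk$, with $C_\Pi=C_\Pi(d,\ell)\ge1$. Put $c_1=1/(6C_\Pi)$.

The next lemma says that a difference of two piecewise polynomials has no thin spikes, even if their shapes are not comparable. It replaces the auxiliary estimator of \cite{KLP01,L15}, and it requires no linearity of the estimators.

\begin{lemma}\label{lem:spike}
If $u\in\mathcal V_\kk+\mathcal V_{\kk'}$, then $\big|\{|u|\ge c_1\|u\|_\infty\}\big|\ge c_1(v_\kk\wedge v_{\kk'})$.
\end{lemma}

A polynomial on a cell $R$ is extended by zero outside $R$. Let $\mathcal N_\eta(R)$ be a maximal $\eta$-separated set, in the sup-norm, among the polynomials on $R$ bounded by $n^2$.

Let $R^-$ and $R^+$ be obtained from $R$ by taking the lower, respectively upper, half of every side. Cut each of them into $\varkappa^d$ congruent \emph{boxes}. Since all norms on polynomials are equivalent, we can fix $\varkappa$ and $K_1$, depending only on $d$ and $\ell$, such that
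\begin{equation}\label{norming}
\|P\|_\infty\le K_1\max_{B\subset R^{\pm}}|P(x_B)|
\end{equation}
for either sign, any polynomial $P$ on $R$, and any choice of one point $x_B$ in each box $B$. Put $K_2=6K_1+2$ and $K=\max(1+1/c_1,5K_2)$.

\subsection{Scores and tournaments}

A \emph{system of scores} is a family of measurable functions $\psi_\lambda(y;t,t')\in[-1,1]$, defined for real $\lambda>0$ and $|t-t'|\ge\lambda$, that change sign when $t$ and $t'$ are exchanged. A positive score is evidence for the location $t'$ against $t$. Given $\alpha\in(0,2]$, write $\sigma_\lambda=(\lambda\wedge1)^\alpha$.

\begin{assumption}\label{ass}
There are $\alpha\in(0,2]$, $s\ge1$, $\lambda_0\in[0,1]$, $c_0\in(0,1/4]$ and $C_0$ such that, for all $\lambda>\lambda_0$, $|t-t'|\ge\lambda$ and $\theta\in\bR$,
\[
\bE\psi_\lambda(\theta+\xi_1;t,t')\le\sigma_\lambda\big[-c_0+C_0z_\lambda(\theta-t)\big],\qquad
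\bE\psi^2_\lambda(\theta+\xi_1;t,t')\le C_0\sigma_\lambda\big[1+z_\lambda(\theta-t)\big],
\]
where $z_\lambda(u)=(|u|/\lambda)^s\,1\{|u|>c_0\lambda\}$.
\end{assumption}

We use two systems. The \emph{standard} one is
\[
\psi^0_\lambda(y;t,t')=(\lambda\wedge1)\,\mathrm{sign}(t'-t)\tanh\Big(y-\frac{t+t'}2\Big).
\]
The system attached to a density $\nu$ is $\psi^\nu_\lambda=\psi^0_\lambda$ for $\lambda>1$ and, for $\lambda\le1$,
\[
\psi^\nu_\lambda(y;t,t')=\frac{\inf_{u\ge\lambda}H_\nu(u)}{H_\nu(t'-t)}\;\phi\big(\nu(y-t),\nu(y-t')\big),\qquad
\phi(a,b)=\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a},\quad\phi(0,0)=0.
\]
The weight gives all points with $|t-t'|\ge\lambda$ a comparable influence. The tests therefore measure the size of the set where two functions differ by $\lambda$, and not their Hellinger distance.

We say that $\varrho$ \emph{has order} $\alpha$ if $H_\varrho(t)\asymp|t|^\alpha$ as $t\to0$. The function $H_\varrho$ is continuous, positive off zero, and tends to $1$ at infinity. So in this case $H_\varrho(t)\asymp\sigma_{|t|}$ on the whole line.

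\begin{lemma}\label{lem:score}
(i) For every symmetric $\varrho$, the system $\psi^0$ satisfies Assumption \ref{ass} with $\alpha=2$, $s=1$, $\lambda_0=0$. Moreover, for $\lambda>1$ its mean is at most $-c+(1+c)1\{|\theta-t|>\lambda/4\}$.

(ii) If $\varrho$ is symmetric of order $\alpha$, then for every density $\nu$ the system $\psi^\nu$ satisfies Assumption \ref{ass} with this $\alpha$, with $s=\alpha\vee1$ and with $\lambda_0=1\wedge C\hh^{2/\alpha}(\varrho,\nu)$.

In both cases the constants depend only on $\varrho$.
\end{lemma}

For two functions $u,u'$ and a group of observations put
\[
D_\lambda(u,u')=\{|u-u'|\ge\lambda\},\qquad T_\lambda(u,u')=\sum_iZ_i,\qquad V_\lambda(u,u')=\sum_iZ_i^2,
\]
where $Z_i=\psi_\lambda(Y_i;u(X_i),u'(X_i))$ if $X_i\in D_\lambda(u,u')$ and $Z_i=0$ otherwise.

A \emph{tournament} consists of a finite set, a symmetric function $\dist\ge0$ vanishing on the diagonal, and a relation ``beats'' such that of any two distinct elements at least one beats the other. Put $\rad(u)=\max\{\dist(u,u'):u'\text{ beats }u\}$, with $\max\emptyset=0$. The \emph{winner} $\hat u$ is a minimizer of $\rad$. Whichever of $u$ and $\hat u$ beats the other, we have
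\begin{equation}\label{tour}
\dist(u,\hat u)\le\rad(u)\qquad\text{for every }u .
\end{equation}

\subsection{Selection rule}\label{sub:rule}

\paragraph{Candidates.}
Let $|\kk|\le J$ and let $\eta$ be a mesh. On each cell $R$ of shape $\kk$, run a tournament on $\mathcal N_\eta(R)$, using group 3. Its distance is $\|P-P'\|_\infty$, and $P'$ beats $P$ if $T_{c_1\|P-P'\|_\infty}(P,P')\ge0$. The winners form a function $\tilde f_{\kk,\eta}\in\mathcal V_\kk$.

\paragraph{Low levels.}
Fix a low level $\lambda$ and use group 4. We say that a candidate $u'$ \emph{rejects} a candidate $u$ if
\[
\max_{\zeta\in\{2^{-1},\dots,2^{-J}\}}\big[\zeta T_\lambda(u,u')-\zeta^2V_\lambda(u,u')\big]>A\log n .
\]
Put $\rad_\lambda(u)=\max\{|D_\lambda(u,u')|:u'\text{ rejects }u\}$. Among the candidates $\tilde f_{\kk,\eta}$ that minimize $\rad_\lambda$, let $\hat f_\lambda$ be one with the largest $v_\kk$.

\paragraph{High levels.}
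Here the optimal cells contain a bounded number of observations, and even the logarithm of the number of shapes would spoil the rate. We therefore use other candidates.

Fix a high level $\lambda$ and write $N=N_\lambda$. Call a cell \emph{full} if each of its boxes contains at least $4N-1$ design points of group 3, and retain the first $4N-1$ in each box. Let $\mathrm{med}_B$ denote the median over the points retained in $B$. A full cell $R$ is \emph{active} if both $R^-$ and $R^+$ contain a box with $\mathrm{med}_B|Y_i|>2\lambda$. For an active cell let $P_R$ minimize
\[
\max_B\ \mathrm{med}_B|Y_i-P(X_i)|\qquad\text{over }P\in\mathcal N_\lambda(R).
\]
For the other full cells put $P_R=0$.

Let $|\kk|=J$ and $1\le j\le d$, and let $\mathbf e_j$ be the $j$th unit vector. For $x\in Q$ consider the cells containing $x$ with shapes $\kk-i\mathbf e_j$, $0\le i\le k_j$. Put $u_{\kk,j}(x)=P_R(x)$, where $R$ is the smallest full one among them, and $u_{\kk,j}(x)=0$ if none is full.

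The estimator $\hat f_\lambda$ is the winner of a tournament on the set of functions $\{u_{\kk,j}\}\cup\{0\}$, in which equal functions count once. Its distance is $|D_{4K_2\lambda}(u,u')|$, and $u'$ beats $u$ if $T_{4K_2\lambda}(u,u')\ge0$. This statistic uses group 4 and the standard scores.

\paragraph{Gluing.}
Put $\hat f_\lambda=0$ for $\lambda>n$. For $x\in Q$ take the smallest level $\lambda$ for which
\[
\bigcap_{\lambda'\ge\lambda}\big[\hat f_{\lambda'}(x)-K\lambda',\ \hat f_{\lambda'}(x)+K\lambda'\big]\ne\emptyset,
\]
and let $\hat f(x)$ be the midpoint of this intersection. Then $|\hat f|\le2Kn$. Define the error sets
\[
E_\lambda=\{|\hat f_\lambda-f|>K\lambda\}.
\]
If $x\notin E_{\lambda'}$ for all $\lambda'\ge\lambda$, then $f(x)$ and $\hat f(x)$ both lie in the interval of level $\lambda$. Hence
\begin{equation}\label{glue}
\{|\hat f-f|>2K\lambda\}\subset\bigcup_{\lambda'\ge\lambda}E_{\lambda'}\qquad\text{for every level }\lambda .
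\end{equation}

\subsection{Level-wise oracle inequalities}

Put
\[
B_\lambda(\kk)=\int_Q\Big(\frac{|f-\Pi_\kk f|}{\lambda}\Big)^s1\{|f-\Pi_\kk f|>\lambda\},\qquad F_\lambda=|\{|f|>\lambda\}| .
\]

\begin{theorem}\label{th:oracle}
Let Assumption \ref{ass} hold and let $\|f\|_1\le L$. Suppose that
\begin{equation}\label{Ncond}
\big(16\,\bP\{|\xi_1|>\lambda\}\big)^{N_\lambda}\le n^{-A}\qquad\text{for every high level }\lambda .
\end{equation}
There are constants $c_*,C_*>0$ and, for $n\ge n_0$, an event $\Omega$ with $\bP(\Omega^c)\le n^{3-A}$ such that the numbers $\sm_\lambda=\big\||E_\lambda|1_\Omega\big\|_{(q)}$ satisfy the following bounds.

1) Let $\lambda\ge C_*\lambda_0$ be a low level, let $nv_\kk\ge C_*\log n$, and put $x=nv_\kk\sigma_\lambda$. Then
\[
\sm_\lambda\le CB_{c_*\lambda}(\kk)+C\big(e^{-cx}+v_\kk\log n\big)1\{x<C_*\log n\}.
\]

2) Let $\lambda$ be a high level, $|\kk|=J$ and $1\le j\le d$. Then
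\[
\sm_\lambda\le C\min\Big\{F_\lambda,\ e^{-c2^{k_j}/N_\lambda}+\sum_{i=0}^{k_j}e^{-c2^i/N_\lambda}\big|\{|f-\Pi_{\kk-i\mathbf e_j}f|>\lambda\}\big|\Big\}+\frac Cn\log(1+nF_\lambda).
\]
The constants and $n_0$ depend only on $d,\ell,q,L,g_*,g^*,\varrho$ and $\alpha,s,c_0,C_0$.
\end{theorem}

The first bound has no remainder when $x\ge C_*\log n$, and the second has none when $F_\lambda=0$. This is what makes the sparse zones and the sup-norm accessible.

\section{Adaptive estimation}\label{sec:adapt}

\subsection{Anisotropic Nikolskii classes and classes of noises}

Let $\Delta^l_{u,j}$ be the difference operator of order $l$ with step $u$ in the $j$th variable.

\begin{definition}
For $\vec\beta\in(0,\infty)^d$, $\vec r\in[1,\infty]^d$ and $L>0$, put $l_j=\lfloor\beta_j\rfloor+1$. The class $\Nik$ consists of the functions $f:\bR^d\to\bR$ such that
\[
\|f\|_{\bL_{r_j}(\bR^d)}\le L,\qquad\|\Delta^{l_j}_{u,j}f\|_{\bL_{r_j}(\bR^d)}\le L|u|^{\beta_j},\qquad u\in\bR,\quad j=1,\dots,d .
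\]
\end{definition}

\begin{definition}\label{def:noise}
A density $\varrho$ is \emph{piecewise smooth} if there are a finite set $\mathcal S\subset\bR$ and $a>0$ with the following properties, where $\mathsf d(y)$ is the distance from $y$ to $\mathcal S$. First, $\bE[\mathsf d(\xi_1)^a+\mathsf d(\xi_1)^{-a}]<\infty$. Second, $\sqrt\varrho$ is infinitely differentiable off $\mathcal S$ and
\[
|(\sqrt\varrho)^{(m)}(y)|\le C_m\,\mathsf d(y)^{-m}\big(1+\mathsf d(y)^{-1}\big),\qquad m=0,1,\dots
\]
Let $\mathcal E_2$ be the set of all symmetric densities of order $2$. For $0<\alpha<2$ let $\mathcal E_\alpha$ be the set of symmetric piecewise smooth densities of order $\alpha$.
\end{definition}

The logarithmic factors in the lower bound use the condition
\begin{equation}\label{KL}
\int\varrho(y-t)\log\frac{\varrho(y-t)}{\varrho(y)}\,dy=O(|t|^\alpha),\qquad t\to0 .
\end{equation}
The noises in Problems V--VII fit these definitions as follows; see Section \ref{sub:ex}.
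\begin{itemize}
\item Every noise that is regular in the sense of \cite{L15}, in particular the Cauchy noise, belongs to $\mathcal E_2$ and satisfies \eqref{KL}.
\item The density $\varrho_\gamma$ belongs to $\mathcal E_{1+2\gamma}$ and satisfies \eqref{KL}.
\item The uniform density belongs to $\mathcal E_1$ and does not satisfy \eqref{KL}.
\end{itemize}
The number, the positions and the types of the singularities of a density in $\mathcal E_\alpha$ are not known to the statistician. For densities with jumps, cusps and poles see \cite[Chapters V and VI]{IH}.

\subsection{Main results}

As in \cite{L15}, put
\[
\frac1\beta=\sum_j\frac1{\beta_j},\qquad\frac1\omega=\sum_j\frac1{\beta_jr_j},\qquad\tau(t)=1-\frac1\omega+\frac1{t\beta}.
\]
Put also $r^*=\max_jr_j$, $\bar r=\omega/\beta$, $p_\alpha=\omega(\alpha+1/\beta)$ and
\[
\varepsilon_n=\frac{\log n}n,\qquad\delta_n=n^{-\frac\beta{\alpha\beta+1}},\qquad\bar\delta_n=\varepsilon_n^{\frac\beta{\alpha\beta+1}},\qquad
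\varpi=\omega\sum_{j:\,r_j=p}\frac1{\beta_jr_j}.
\]
The rate $\varphi_n$ is defined as follows.

\medskip\noindent\textbf{Case A: $\omega\ge1$ or $r^*=\infty$.}
\[
\varphi_n=\begin{cases}
\delta_n,&p<p_\alpha;\\[1mm]
\bar\delta_n(\log n)^{(1-\varpi)/p},&p=p_\alpha<\infty;\\[1mm]
\varepsilon_n^{\tau(p)/(\alpha\tau(\alpha))},&\omega>1,\text{ and }p>p_\alpha\text{ or }p=\infty;\\[1mm]
\varepsilon_n^{\omega/p},&\omega\le1,\ p>p_\alpha .
\end{cases}
\]

\noindent\textbf{Case B: $\omega<1$ and $r^*<\infty$.} Put $r_\circ=\max\{r^*,\bar r/(1-\omega)\}$. Then
\[
\varphi_n=\begin{cases}\max(\delta_n,\Gamma_n),&p<r_\circ;\\ 1,&p\ge r_\circ,\end{cases}
\qquad\text{where}\quad\Gamma_n=n^{-\frac{\omega(r_\circ-p)}{p(r_\circ-\bar r)}} .
\]

The \emph{sampling zone} is the part of Case B where $p<r_\circ$ and $\Gamma_n\ge\delta_n$. The \emph{sparse zones} are the part of Case A where $p_\alpha<\infty$, $p\ge p_\alpha$ and $\varphi_n\to0$.

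\subsubsection{Lower bound of minimax risk}

\begin{theorem}\label{th:lower}
Let $\varrho$ have order $\alpha$, and let $\vec\beta\in(0,\infty)^d$, $\vec r\in[1,\infty]^d$, $L>0$ and $1\le p\le\infty$. In the sparse zones assume also \eqref{KL}. Then
\[
\liminf_{n\to\infty}\ \varphi_n^{-1}\,\phi_n\big(\Nik,\varrho,p\big)>0 .
\]
Without \eqref{KL}, the bound holds in the sparse zones with $\log n$ replaced by $1$ in $\varphi_n$.
\end{theorem}

\subsubsection{Upper bound for minimax risk. Optimally adaptive estimator}\label{sub:inputs}

We now compute the inputs of the selection rule from groups 1 and 2. Put $M=\lceil\log n\rceil$.

\paragraph{The integers $N_\lambda$.}
Let $\hat\pi_\lambda$ be $n^{-1/3}$ plus the proportion of observations of group 2 with $|Y_i|>\lambda$. Put
\[
N_\lambda=2q+\Big\lceil\frac{A\log n}{1\vee\log(1/(32\hat\pi_\lambda))}\Big\rceil .
\]

\paragraph{A test of regularity.}
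Let $\bar\eta$ be the largest mesh not exceeding $e^{-\sqrt{\log n}}$. Let $\bar f$ be the candidate with mesh $\bar\eta$ and with all $k_j=\lfloor J/(2d)\rfloor$, computed from group 1 with the standard scores. Let $\hat p_i$ be the proportion of the residuals $Y-\bar f(X)$ of group 2 that fall in $[iM^{-2},(i+1)M^{-2})$. The noise is \emph{declared regular} if
\[
U:=\sum_{|i|\le1/\bar\eta}\big(\sqrt{\hat p_i}-\sqrt{\hat p_{i+M}}\big)^2\le M^{-2}\log M .
\]

\paragraph{An estimator of the noise density.}
Put $G=\lceil n^{1/(2\ell+2)}\rceil$. Consider the even functions $u$ with $\int u^2=1$ that have at most $G$ knots, all in $\{in^{-M}:|i|\le n^{2M}\}$, are polynomials of degree at most $M$ between consecutive knots, and vanish outside the extreme knots. Take a maximal $n^{-1}$-separated subset in $\bL_2(\bR)$, and let $\mathcal Q_n$ consist of the squares of its elements.

For a triple $a=(\nu,\kk,\eta)$ with $\nu\in\mathcal Q_n$, let $\tilde f_a$ be the candidate $\tilde f_{\kk,\eta}$ computed from group 1 with the scores $\psi^\nu$. Put $p_a(y|x)=\nu(y-\tilde f_a(x))$. Run a tournament on the triples with the distance
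\[
\dist(a,a')=\int_Q\hh^2\big(p_a(\cdot|x),p_{a'}(\cdot|x)\big)dx,
\]
in which $a'$ beats $a$ if the sum of $\phi\big(p_a(Y_i|X_i),p_{a'}(Y_i|X_i)\big)$ over group 2 is nonnegative. Let $\hat\nu$ be the first component of the winner.

\paragraph{The estimator.}
Let $\hat f$ be the estimator of Section \ref{sub:rule} with these $N_\lambda$. It uses the scores $\psi^0$ if the noise is declared regular, and $\psi^{\hat\nu}$ otherwise. It depends only on the data and on $d,\ell,q$.

\begin{theorem}\label{th:upper}
Let $\alpha\in(0,2]$, $\varrho\in\mathcal E_\alpha$, $\vec\beta\in(0,\ell)^d$, $\vec r\in[1,\infty]^d$, $L>0$ and $1\le p\le\infty$ be such that $\varphi_n\to0$. If $1<\alpha<2$, assume that $\min_jr_j\ge\alpha$. In the sampling zone assume that $\bE|\xi_1|^a<\infty$ for some $a>0$. Then
\[
\limsup_{n\to\infty}\ \varphi_n^{-1}\sup_{f\in\Nik}\mathcal R^{(p)}_n[\hat f;f]<\infty .
\]
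Without the moment condition, the bound holds in the sampling zone up to a power of $\log n$.
\end{theorem}

We comment on the two theorems.

$1^0$. \emph{Problems V and VI.} For regular noise $\hat f$ is optimally adaptive over the whole Nikolskii scale and all $p$, whenever consistent estimation is possible. This includes $p=p_2$ and $\min_j r_j=1$, the analogues of the two boundaries left open in \cite{L15}. Any positive moment suffices, whatever $p$ is, and none is needed outside the sampling zone. The Cauchy noise is thus covered on the entire scale. Note that we assume the design density to be bounded from above, which \cite{L15} does not require.

$2^0$. \emph{Problem VII.} On anisotropic H\"older classes, where all $r_j=\infty$, the minimax rate for $p<\infty$ is
\[
n^{-\frac\beta{\beta+1}}\quad\text{for uniform noise},\qquad n^{-\frac\beta{(1+2\gamma)\beta+1}}\quad\text{for }\varrho_\gamma .
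\]
For $p=\infty$ one replaces $n$ by $n/\log n$. The estimator $\hat f$ attains these rates.

$3^0$. \emph{Problem VIII.} The same $\hat f$ serves for all of $\bigcup_{\alpha\le2}\mathcal E_\alpha$, while Theorem \ref{th:lower} concerns estimators that know $\varrho$. Wherever the two bounds match, ignorance of the noise therefore costs only a constant. This constant, and the sample size from which the bound holds, depend on $\varrho$ and on the class.

$4^0$. \emph{The sampling zone.} The rate $\Gamma_n$ does not depend on the noise. It comes from tall peaks that contain no design point, so it has no analogue in white noise. For $d=1$ it equals $n^{-(\beta-1/r+1/p)}$, in agreement with the phenomenon described in \cite{Ba,Bi04}. For $d\ge2$ a second regime appears, with $r_\circ=r^*$. Under the conditions of Theorem \ref{th:upper} on $\varrho$ and $\vec r$, a uniformly consistent estimator exists in Case B if and only if $p<r_\circ$. In Case A it exists unless $p=\infty$ and $\omega\le1$.

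$5^0$. \emph{The critical boundary.} For $p=p_\alpha$ the power of the logarithm drops when some $r_j$ equals $p$. This cannot happen for isotropic classes, since $p_\alpha>\bar r$.

\section{Open problems in adaptive estimation}\label{sec:open}

Our bounds differ by a power of $\log n$ in two situations. The first is that of the sparse zones for noises violating \eqref{KL}. For compactly supported noise an observation outside the support is never a false alarm, and we expect the true logarithmic factors to be smaller than those in $\varphi_n$. The second is the sampling zone for regular noise with no moment of any order.

For $1<\alpha<2$ we have no upper bound when some $r_j<\alpha$. Fine oscillations of $f$ may then blur the singularity of the noise, and the rates may change.

Finally, with given scores the procedure performs a number of tests that is polynomial in $n$, but the dictionary $\mathcal Q_n$ is much larger. It would be of interest to learn the scores efficiently.

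\section{Proof of Theorem \ref{th:oracle}}\label{sec:p1}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:test}
Let $Z_1,\dots,Z_n$ be i.i.d.\ with values in $[-1,1]$, and put $T=\sum Z_i$, $V=\sum Z_i^2$. Suppose that $\bE Z_1\le-c'\mathsf a+C'\mathsf b$ and $\bE Z_1^2\le C'(\mathsf a+\mathsf b)$, where $\mathsf a,\mathsf b\ge0$. There are $c,C$ and a power of two $\zeta_0\le1/2$, depending only on $c',C'$, such that
\begin{equation}\label{mgf}
\bE e^{\zeta_0T+\zeta_0^2V}\le e^{-n(c\mathsf a-C\mathsf b)},\qquad
\bE e^{\zeta T-\zeta^2V}\le e^{n(C\mathsf b-c\mathsf a)_+},\quad0<\zeta\le1/2 .
\end{equation}
\end{lemma}

\begin{proof}
For $|y|\le1/2$ we have $e^{y+y^2}\le1+y+4y^2$ and $e^{y-y^2}\le1+y$. Apply these with $y=\zeta Z_i$, take $\zeta_0\le c'/(8C')$, and use $1+t\le e^t$.
\end{proof}

In particular, after a change of constants,
\begin{equation}\label{sign}
\bP\{T\ge0\}\le e^{-cn\mathsf a}\qquad\text{if }\mathsf a\ge C\mathsf b .
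\end{equation}
Consider a tournament on $\mathsf M$ elements and a fixed element $u$. Suppose that each event ``$u'$ beats $u$'' is of the form $\{T\ge0\}$, with $\mathsf a=\dist(u,u')$ and with $\mathsf b$ independent of $u'$. Then $\bP\{\rad(u)>t\}\le(\mathsf M-1)e^{-cnt}$ for $t\ge C\mathsf b$. By \eqref{tour},
\begin{equation}\label{tourmom}
\|\dist(u,\hat u)\|_{(m)}\le C_m\big(\mathsf b+n^{-1}\log\mathsf M\big),\qquad m\ge1 .
\end{equation}
Under Assumption \ref{ass}, for fixed $u,u'$ and $\lambda>\lambda_0$, Lemma \ref{lem:test} applies to $T_\lambda(u,u')$ and $V_\lambda(u,u')$ with
\begin{equation}\label{ab}
\mathsf a=\sigma_\lambda|D_\lambda(u,u')|,\qquad\mathsf b=\sigma_\lambda\int_{D_\lambda(u,u')}z_\lambda(f-u).
\end{equation}

\begin{lemma}\label{lem:cand}
Let Assumption \ref{ass} hold and let $\|f\|_1\le L$. There is a constant $C_3$ with the following property. Let $m\ge1$, let $\eta>\lambda_0$ be a mesh, and suppose that $nv_\kk\ge C_m\log n$ with $C_m$ large enough and that $x=nv_\kk\sigma_\eta\ge1$. Then
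\[
\int_Q\Big(\frac{|\tilde f_{\kk,\eta}-f|}\eta\Big)^s1\{|\tilde f_{\kk,\eta}-f|>C_3\eta\}\le C\big(B_\eta(\kk)+S\big),
\]
where the random variable $S\ge0$ satisfies $\|S\|_{(m)}\le C_me^{-cx/m}$ and $\bP\{S>0\}\le Cne^{-cx}$.
\end{lemma}

\begin{proof}
Write $v=v_\kk$ and $b=f-\Pi_\kk f$. Fix a cell $R$ and put $b_R=(v^{-1}\int_R|b|^s)^{1/s}$. By \eqref{proj}, $|\Pi_\kk f|\le C_\Pi Ln\le n^2$. So some $P^*\in\mathcal N_\eta(R)$ is within $\eta$ of $\Pi_\kk f$ on $R$.

Let $P'\in\mathcal N_\eta(R)$ be at distance $t\ge C_2(\eta+b_R)$ from $P^*$, where $C_2\ge1/c_1$ is a large constant. Then $c_1t>\lambda_0$. Lemma \ref{lem:spike} gives $|D_{c_1t}(P^*,P')|\ge c_1v$, whereas $\int_Rz_{c_1t}(f-P^*)\le v(c_1C_2)^{-s}$. By \eqref{sign} and \eqref{ab}, $P'$ beats $P^*$ with probability at most $e^{-cnv\sigma_t}$.

Put $t_R=\rad(P^*)\,1\{\rad(P^*)\ge C_2(\eta+b_R)\}$. For $t\ge\eta$, a ball of radius $2t$ contains at most $C(t/\eta)^{\ell^d}$ points of the net. Hence
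\[
\bE(t_R/\eta)^{sm}\le C_m\sum_t(t/\eta)^{sm+\ell^d}e^{-cnv\sigma_t},
\]
where $t$ runs through the numbers $2^i\eta\le2n^2$, $i\ge0$. For $t\le1$ we have $nv\sigma_t=x(t/\eta)^\alpha$, so these terms add up to at most $C_me^{-cx}$. The terms with $t>1$ add up to at most $e^{-cnv}$ times a fixed power of $n$. This is at most $e^{-cx/2}$, because $nv\ge C_m\log n$ and $nv\ge x$.

Put $S=\sum_Rv(t_R/\eta)^s$. The bound on $\|S\|_{(m)}$ follows from Minkowski's inequality. The bound on $\bP\{S>0\}$ holds because there are at most $n$ cells and $t_R>0$ implies $t_R\ge\eta$.

Let $b'=b\,1\{|b|>\eta\}$ and define $b'_R$ in the same way as $b_R$, so that $b_R\le\eta+b_R'$. By \eqref{tour}, on $R$,
\[
|\tilde f_{\kk,\eta}-f|\le(2+2C_2)\eta+W,\qquad W=|b'|+C_2b'_R+t_R .
\]
Take $C_3=2(2+2C_2)$. Where the left side exceeds $C_3\eta$ it is at most $2W$. Finally, $\int_Q(W/\eta)^s\le C(B_\eta(\kk)+S)$.
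\end{proof}

\subsection{Low levels}

$1^0$. Fix a low level $\lambda>\lambda_0$ and condition on group 3. Put $w=\log n/(n\sigma_\lambda)$ and, for a candidate $u$, $\cL(u)=\int_Qz_\lambda(u-f)$. We claim that for a large constant $C_4$, outside an event of probability at most $n^{2-A}$, the following holds for all such $\lambda$ and all candidates $u,u'$.
\begin{itemize}
\item[(i)] If $|D_\lambda(u,u')|\ge C_4\cL(u)$ or $C_4\cL(u)\le w$, then $u'$ does not reject $u$.
\item[(ii)] If $|D_\lambda(u,u')|\ge C_4(\cL(u)+w)$, then $u$ rejects $u'$.
\end{itemize}
In (i) the second expectation in \eqref{mgf} is at most $n$, so a rejection has probability at most $Jn^{1-A}$. In (ii) a failure to reject implies $\zeta_0T_\lambda(u,u')+\zeta_0^2V_\lambda(u,u')\ge-A\log n$, by antisymmetry. By the first bound in \eqref{mgf} this has probability at most $n^{-A}$. The numbers of levels and of candidates are bounded by powers of $\log n$, which proves the claim.

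By (i), $\rad_\lambda(\hat f_\lambda)\le\rad_\lambda(u)\le C_4\cL(u)$. If $u$ rejects $\hat f_\lambda$, then $|D_\lambda(u,\hat f_\lambda)|\le\rad_\lambda(\hat f_\lambda)$. Together with (ii) this gives
\begin{equation}\label{Dbound}
|D_\lambda(u,\hat f_\lambda)|<C_4(\cL(u)+w)\qquad\text{for every candidate }u .
\end{equation}
Since $|\{|u-f|>\lambda\}|\le\cL(u)$ and $K\ge2$, we get
\begin{equation}\label{Ebound}
|E_\lambda|\le C(\cL(u)+w).
\end{equation}

$2^0$. Let $c_*<1$ be a power of two with $C_3c_*\le c_0$, let $C_*$ be large, and take $u=\tilde f_{\kk,c_*\lambda}$. If $x<c_*^{-2}$, assertion 1) is trivial because $|E_\lambda|\le1$. Otherwise Lemma \ref{lem:cand} gives $\cL(u)\le C(B_{c_*\lambda}(\kk)+S)$, and $w=v_\kk\log n/x\le v_\kk\log n$. So \eqref{Ebound} proves the assertion for $x<C_*\log n$.

$3^0$. Let $x\ge C_*\log n$, that is, $v_\kk\ge C_*w$. Outside an event of probability at most $n^{2-A}$, we have $S=0$ for all such pairs $(\lambda,\kk)$. It then suffices to show that $|E_\lambda|\le C\cL(u)$. If $C_4\cL(u)>w$, this follows from \eqref{Ebound}.

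If $C_4\cL(u)\le w$, then no candidate rejects $u$, so $u$ minimizes $\rad_\lambda$. The cells of $\hat f_\lambda$ therefore have volume at least $v_\kk$. By \eqref{Dbound},
\[
|D_\lambda(u,\hat f_\lambda)|<(C_4+1)w\le c_1v_\kk .
\]
Lemma \ref{lem:spike} now forces $c_1\|u-\hat f_\lambda\|_\infty<\lambda$. Hence $E_\lambda\subset\{|u-f|>\lambda\}$ and $|E_\lambda|\le\cL(u)$.

\subsection{High levels}

$1^0$. Let $\Omega'$ be the event that, for every high level and every box of a full cell, fewer than $N_\lambda$ retained observations have $|\xi_i|>\lambda$. For one box the probability of the contrary is at most $2^{4N_\lambda}\bP\{|\xi_1|>\lambda\}^{N_\lambda}\le n^{-A}$, by \eqref{Ncond}. There are fewer than $n^2$ pairs of a level and a box. Let $\Omega$ be the intersection of $\Omega'$ with the two events used for the low levels. Then $\bP(\Omega^c)\le n^{3-A}$.

Fix a high level and write $N=N_\lambda$. For a function $u$ put $\cL'(u)=|\{|u-f|>K_2\lambda\}|$. Let $\mathsf M$ be the number of functions in the tournament. Given group 3, Lemma \ref{lem:score}(i) shows that \eqref{tourmom} applies with $\mathsf b=\cL'(u)$. Also $E_\lambda\subset\{|u-f|>K_2\lambda\}\cup D_{4K_2\lambda}(u,\hat f_\lambda)$. Therefore
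\begin{equation}\label{highbasic}
\sm_\lambda\le C\|\cL'(u)1_{\Omega'}\|_{(q)}+Cn^{-1}\|1_{\Omega'}\log\mathsf M\|_{(q)}
\end{equation}
for $u=0$ and for $u=u_{\kk,j}$. Clearly $\cL'(0)\le F_\lambda$.

$2^0$. \emph{The number of functions.} Let $Z$ be the number of design points of group 3 in $\{|f|>\lambda\}$. On $\Omega'$, an active cell $R$ has more than $N$ such points in $R^-$ and more than $N$ in $R^+$. A point of $R^-$ and a point of $R^+$ determine $R$: it is the smallest cell containing both. So there are at most $Z^2$ active cells, and none if $Z<q$.

Each cell is used by at most $d$ of the functions $u_{\kk,j}$, and a function that uses no active cell is zero. Hence $\mathsf M\le1+dZ^21\{Z\ge q\}$.

The variable $Z$ is binomial with mean $y\le g^*nF_\lambda$. If $y\le1$, then
\[
\bE Z^q1\{Z\ge q\}\le q^q\,\bE Z(Z-1)\cdots(Z-q+1)\le(qy)^q .
\]
If $y>1$, then $\log(1+Z)\le\log(1+y)+Z/y$ and $\|Z\|_{(q)}\le Cy$. In both cases the last term of \eqref{highbasic} is at most $Cn^{-1}\log(1+nF_\lambda)$.

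$3^0$. \emph{The error on one cell.} Let $R$ be a cell of shape $\kk'$, $|\kk'|\le J$, and put $\pi_R=|R\cap\{|f-\Pi_{\kk'}f|>\lambda\}|/|R|$. Let $\mathcal B_R$ be the event that $R$ is full and that, in some box, at least $N$ retained points lie in $\{|f-\Pi_{\kk'}f|>\lambda\}$. Given the boxes in which the points fall, the retained points of a box are i.i.d., and each lies in this set with probability at most $C\pi_R$. Since $N\ge2q$,
\[
\bP(\mathcal B_R)\le C\min\{1,(C\pi_R)^N\}\le C\pi_R^{2q}.
\]
Suppose that $R$ is full and that $\Omega'\setminus\mathcal B_R$ occurs. Take $P^*\in\mathcal N_\lambda(R)$ within $\lambda$ of $\Pi_{\kk'}f$. Then $\mathrm{med}_B|Y_i-P^*(X_i)|\le3\lambda$ in every box. We shall use that two majorities of the retained points of a box have a point in common.

If $R$ is active, the same bound on the medians holds for $P_R$. So $|P_R-P^*|\le6\lambda$ at some point of each box. If $R$ is not active, then $|P^*|\le5\lambda$ at some point of each box of $R^-$, or of each box of $R^+$, and $P_R=0$. In both cases \eqref{norming} gives
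\begin{equation}\label{onecell}
|P_R-\Pi_{\kk'}f|\le(6K_1+1)\lambda\quad\text{on }R .
\end{equation}

$4^0$. \emph{The error of $u_{\kk,j}$.} Fix $x$ and let $R_i$ be its cell of shape $\kk-i\mathbf e_j$. Every box of $R_i$ has design probability at least $c2^i/n$. By Chernoff's bound,
\[
\bP\{R_i\text{ is not full}\}\le\min\{1,Ce^{4N-c2^i}\}\le Ce^{-c2^i/N}.
\]
Let $\mathcal U_i$ be the event that $R_i$ is the smallest full cell. For $i\ge1$ it implies that $R_{i-1}$ is not full, so $\bP(\mathcal U_i)\le Ce^{-c2^i/N}$ for all $i\ge0$.

Suppose that $\Omega'$ occurs and that $|u_{\kk,j}(x)-f(x)|>K_2\lambda$. By \eqref{onecell}, either $R_{k_j}$ is not full, or for some $i$ the event $\mathcal U_i$ occurs together with $\mathcal B_{R_i}$ or with $|f-\Pi_{\kk-i\mathbf e_j}f|(x)>\lambda$. The Cauchy--Schwarz inequality gives
\[
\bP(\mathcal U_i\cap\mathcal B_{R_i})^{1/q}\le Ce^{-c2^i/N}\pi_{R_i}.
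\]
The integral of $\pi_{R_i}$ over $x\in Q$ equals $|\{|f-\Pi_{\kk-i\mathbf e_j}f|>\lambda\}|$. By Minkowski's inequality, $\|\cL'(u_{\kk,j})1_{\Omega'}\|_{(q)}$ is at most a constant times the second entry of the minimum in assertion 2). With \eqref{highbasic} this completes the proof. \qed

\section{Proof of Theorem \ref{th:lower}}\label{sec:p2}

\subsection{General construction of a finite set of functions}\label{sub:constr}

Let $\Phi$ be a smooth function supported in $(0,1)^d$, with $0\le\Phi\le1$ and $\Phi=1$ on $[1/4,3/4]^d$. Let $\Phi_R$ be its rescaling to a rectangle $R$. For $\lambda>0$ and $0<\mu\le1$ put
\begin{equation}\label{sides}
h_j=(\lambda\mu^{1/r_j})^{1/\beta_j},\qquad v=\prod_jh_j=\lambda^{1/\beta}\mu^{1/\omega}.
\end{equation}
Call $(\lambda,\mu)$ \emph{admissible} if all $h_j\le1$ and $v\le\mu$. Then $Q$ contains at least $\max(1,2^{-d}/v)$ disjoint rectangles with sides $h_j$. Put $N=\max(1,\lfloor2^{-d}\mu/v\rfloor)$, so that $c\mu\le Nv\le\mu$.

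Let $f$ be a sum of at most $N$ functions $a_0\lambda\Phi_R$ on such rectangles. Bound the differences of $f$ either by $f$ itself or by its derivative of order $l_j$. With norms taken over $\bR^d$, this gives
\begin{equation}\label{member}
\|f\|_{r_j}\le a_0h_j^{\beta_j},\qquad\|\Delta^{l_j}_{u,j}f\|_{r_j}\le Ca_0h_j^{\beta_j}\min(1,|u|/h_j)^{l_j}.
\end{equation}
So $f\in\Nik$ if the constant $a_0$ is small.

\begin{lemma}\label{lem:low}
Let $(\lambda,\mu)$ be admissible. The minimax risk is at least $c\lambda\mu^{1/p}$ in each of the following cases:

(a) $nv\sigma_\lambda\le1$;

(b) condition \eqref{KL} holds, $\lambda\le1$, $nv\lambda^\alpha\le\log n$, and $\mu\le n^{-c'}$ for a constant $c'>0$.
\end{lemma}

\begin{proof}
(a) Take $N$ rectangles and include the bump on each of them independently with probability $1/2$. Changing one bump changes the law of one observation by at most $Cv\sigma_\lambda\le C/n$ in squared Hellinger distance. So any guess about one bump is wrong with probability at least $c$. This is Assouad's argument, see \cite[Section 2.7]{Ts}.

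(b) Group the rectangles into $N$ blocks of $T\ge c/\mu$ rectangles. In each block put one bump, at a uniformly distributed position, independently of the other blocks. Fix the other blocks, and compare the law of the sample with its law when the given block is empty. The Kullback--Leibler divergence is at most $Cnv(a_0\lambda)^\alpha\le Ca_0^\alpha\log n$. For small $a_0$, Fano's inequality shows that any guess of the position is wrong with probability at least $1/2$.

In both cases, derive the guesses from an estimator by choosing, on each rectangle or block, the alternative that is closest in $\bL_p$. A wrong guess forces an error of at least $c\lambda v^{1/p}$ there. The number of wrong guesses is at most $N$ and has mean at least $cN$. So it exceeds $cN/2$ with probability at least $c/2$, and then the loss is at least $c\lambda(Nv)^{1/p}$.
\end{proof}

\subsection{Derivation of lower bounds in different zones}

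\paragraph{Dense rate.}
Apply Lemma \ref{lem:low}(a) with $(\lambda,\mu)=(\delta_n,1)$. This gives $c\delta_n$ for all parameters.

\paragraph{Case B.}
Put
\begin{equation}\label{lcirc}
\lambda_\circ=n^{\omega/(r_\circ-\bar r)}.
\end{equation}
The inequality $r_\circ\ge\bar r/(1-\omega)$ means that $\lambda_\circ\le n^{1/r_\circ}$. Take $(\lambda,\mu)=(\lambda_\circ,\lambda_\circ^{-r_\circ})$. Then $v=1/n\le\mu$, and $h_j\le1$ because $r_j\le r_\circ$. Lemma \ref{lem:low}(a) gives $c\lambda_\circ^{1-r_\circ/p}$. This equals $c\Gamma_n$ if $p<r_\circ$ and is at least $c$ otherwise.

\paragraph{The last two lines of Case A.}
Let $\varepsilon=1/n$ when we use part (a) of the lemma, and $\varepsilon=\varepsilon_n$ when we use part (b).

If $\omega>1$, take $\lambda=\varepsilon^{\tau(\infty)/(\alpha\tau(\alpha))}$ and $\mu=\varepsilon\lambda^{-\alpha}=\lambda^{1/(\beta\tau(\infty))}$. Then $v=\mu$, and the bound is $c\varepsilon^{\tau(p)/(\alpha\tau(\alpha))}$.

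If $\omega\le1$, take $(\lambda,\mu)=(1,\varepsilon^\omega)$. Then $v=\varepsilon\le\mu$, and the bound is $c\varepsilon^{\omega/p}$. For $p=\infty$ part (a) already gives a constant.

\paragraph{H\"older classes and $p=\infty$.}
Here we must obtain $\bar\delta_n$ without \eqref{KL}. Take $(\lambda,\mu)=(\bar\delta_n,1)$ and the prior of part (a). Given the design, the $N$ rectangles carry independent experiments. At least half of them contain at most $8n/N\le C\lambda^{-\alpha}\log n$ design points. On each of these the Hellinger affinity of the two hypotheses is at least $n^{-Ca_0^\alpha}$. The probability of a wrong guess is at least a quarter of the squared affinity, which exceeds $N^{-1/2}$ for small $a_0$. So all guesses are right with probability at most $(1-N^{-1/2})^{N/2}\to0$.

\paragraph{The boundary $p=p_\alpha<\infty$ in Case A.}
Assume \eqref{KL}. We superpose the priors of part (b) over a range of levels. Put
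\[
\mathcal J=\{j:r_j=p\},\qquad\lambda_\sharp=\bar\delta_n(\log n)^{-\varpi/p},\qquad\mu_\lambda=(\lambda_\sharp/\lambda)^p .
\]
For $j\notin\mathcal J$ define $h_j(\lambda)$ by \eqref{sides} with $\mu=\mu_\lambda$. For $j\in\mathcal J$ put $h_j=(\lambda_\sharp\log^{1/p}n)^{1/\beta_j}$. Since $p/\omega=\alpha+1/\beta$, the volume of these rectangles is
\begin{equation}\label{critvol}
v_\lambda=\lambda^{1/\beta}\mu_\lambda^{1/\omega}(\log n)^{\varpi/\omega}=\varepsilon_n\lambda^{-\alpha}.
\end{equation}
Let $\lambda_*=\varepsilon_n^{\tau(\infty)/(\alpha\tau(\alpha))}$ if $\omega>1$ and $\lambda_*=1$ otherwise. The ratio $\lambda_*/\bar\delta_n$ exceeds a positive power of $n$. So for small $c'$ the number $I$ of powers of two in $[\bar\delta_nn^{c'},\lambda_*n^{-c'}]$ is of order $\log n$.

For these $\lambda$, all $h_j$ and $\mu_\lambda$ are bounded by a negative power of $n$. Moreover $v_\lambda\le\mu_\lambda$. Indeed, $(\log n)^\varpi\mu_\lambda/v_\lambda=v_\lambda^{\omega-1}\lambda^{-\bar r}$. This equals $(\lambda_*/\lambda)^{p-\alpha}$ with $p>\alpha$ if $\omega>1$, and it is at least $\lambda^{-\bar r}$ if $\omega\le1$.

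Cut $Q$ into $I$ slabs of equal width, one for each $\lambda$. In the slab of $\lambda$ use the prior of part (b) with $N_\lambda'=\lfloor\mu_\lambda/v_\lambda\rfloor$ blocks. A block has at least $c/(I\mu_\lambda)\ge n^{c}$ rectangles, so each guess is again wrong with probability at least $1/2$.

We check that the sum $f$ of all the bumps lies in the class. For $j\notin\mathcal J$ the numbers $h_j(\lambda)^{\beta_j}=\lambda_\sharp^{p/r_j}\lambda^{1-p/r_j}$ form a geometric progression with ratio different from $1$. Summing \eqref{member} over $\lambda$ therefore gives the bounds $Ca_0$ and $Ca_0|u|^{\beta_j}$. For $j\in\mathcal J$ the supports are disjoint, so
\[
\|f\|_p^p+h_j^{l_jp}\|\partial_j^{l_j}f\|_p^p\le Ca_0^p\sum_\lambda\lambda^p\mu_\lambda\le Ca_0^ph_j^{\beta_jp},
\]
and \eqref{member} holds for $f$ itself, up to a constant.

Give a wrong guess in the slab of $\lambda$ the weight $\lambda^pv_\lambda$. The total weight of the wrong guesses is at most $W=\sum_\lambda\lambda^pv_\lambda N'_\lambda\asymp\lambda_\sharp^p\log n$, and its mean is at least $W/2$. So it exceeds $W/4$ with probability at least $1/4$. The risk is then at least $cW^{1/p}\asymp\varphi_n$. \qed

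\section{Proof of Theorem \ref{th:upper}}\label{sec:p3}

\subsection{Preliminary facts}

The following two lemmas are proved in the Appendix. Parts (b)--(d) of the first are forms of the classical embedding theorems \cite{Ni}.

\begin{lemma}\label{lem:approx}
Let $f\in\Nik$ with $\vec\beta\in(0,\ell)^d$.

(a) For every $\kk$ we have $f-\Pi_\kk f=\sum_jb_j$ on $Q$, where $\|b_j\|_{r_j}\le C2^{-k_j\beta_j}$ and $b_j$ depends only on $f$ and $k_1,\dots,k_j$.

(b) If $\omega>1$, then $\|f\|_\infty\le C$. For every $v\in(0,1]$ there is $\kk$ with $v_\kk\ge v$ and $\|f-\Pi_\kk f\|_\infty\le Cv^{\beta\tau(\infty)}$.

(c) If $\omega=1$, then $F_t\le Ce^{-ct}$. For every $v\in(0,1]$ there is $\kk$ with $v_\kk\ge v$ and $|\{|f-\Pi_\kk f|>t\}|\le Cve^{-ct}$ for $t\ge C$.

(d) In Case B, $F_t\le Ct^{-r_\circ}$ for $t\ge1$.
\end{lemma}

\begin{lemma}\label{lem:dict}
We have $\log\#\mathcal Q_n\le Cn^{1/(2\ell+1)}$. If $\varrho$ is symmetric and piecewise smooth, then $\min_{\nu\in\mathcal Q_n}\hh^2(\varrho,\nu)\le C/n$.
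\end{lemma}

\subsection{Key proposition}

\begin{proposition}\label{prop}
Let the hypotheses of Theorem \ref{th:oracle} hold with $s\le\min_jr_j$ and $N_\lambda\le C\log n$. Let $\vec\beta\in(0,\ell)^d$ and $\varphi_n\to0$. In the sampling zone assume that $N_\lambda\le C\log n/\log\lambda$. Then
\[
\sup_{f\in\Nik}\mathcal R^{(p)}_n[\hat f;f]\le C(\varphi_n+\lambda_0),
\]
where $C$ depends on the scores only through $\alpha,s,c_0,C_0$. Without the last assumption on $N_\lambda$, the bound holds in the sampling zone with $\varphi_n$ multiplied by a power of $\log n$.
\end{proposition}

\begin{proof}
$1^0$. \emph{Reduction.} Let $\lambda_1$ be the smallest level that is at least $C_*\lambda_0$. By Lemma \ref{lem:approx}, $\|f\|_p\le C$. Since $|\hat f|\le2Kn$, the event $\Omega^c$ contributes at most $Cn^{1+(3-A)/q}=Cn^{-\ell}$ to the risk. Note that $n^{-\ell}\le\delta_n\le\varphi_n$. For $p<\infty$, \eqref{glue} gives
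\[
|\hat f-f|^p\le(2K\lambda_1)^p+\sum_{\lambda\ge\lambda_1}(4K\lambda)^p1_{E_\lambda}.
\]
By the inequalities of Jensen and Minkowski, it suffices to prove that
\begin{equation}\label{goal}
\sum_{\lambda\ge\lambda_1}\lambda^p\sm_\lambda\le C\varphi_n^p .
\end{equation}
All levels below are at least $\lambda_1$. We always have $\sm_\lambda\le1$, and $\sm_\lambda\le F_\lambda$ for $\lambda>n$.

By Lemma \ref{lem:approx}(a),
\begin{equation}\label{Bsplit}
B_{c_*\lambda}(\kk)\le C\sum_j\int_Q(|b_j|/\lambda)^s1\{|b_j|>c_*\lambda/d\}.
\end{equation}
For $\lambda,\mu\in(0,1]$ let $\kk(\lambda,\mu)$ consist of the smallest integers with $2^{-k_j\beta_j}\le c_3\lambda\mu^{1/r_j}$. If the constant $c_3$ is small, the terms of \eqref{Bsplit} with $r_j=\infty$ vanish. The others are at most $C\lambda^{-r_j}\|b_j\|_{r_j}^{r_j}$, because $r_j\ge s$. Thus
\begin{equation}\label{Bmu}
B_{c_*\lambda}(\kk(\lambda,\mu))\le C\mu,\qquad v_{\kk(\lambda,\mu)}\asymp\lambda^{1/\beta}\mu^{1/\omega}.
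\end{equation}

$2^0$. \emph{Levels $\lambda\le1$ when $p<p_\alpha$.} Fix $p_1\in(p,p_\alpha)$ and put $\kappa=\alpha+1/\beta-p_1/\omega>0$. For $t=\lambda/\delta_n\ge1$ take $\kk=\kk(\lambda,t^{-p_1})$. Then $x\asymp t^\kappa$ and $nv_\kk=x\lambda^{-\alpha}\ge c\delta_n^{-(\kappa\wedge\alpha)}$, so Theorem \ref{th:oracle} applies. If $x<C_*\log n$, then $t$ is at most a power of $\log n$, and $v_\kk\log n\le C\lambda^{1/\beta}\log n\le t^{-p_1}$. Hence $\sm_\lambda\le Ct^{-p_1}$, and
\begin{equation}\label{dense}
\sum_{\lambda\le1}\lambda^p\sm_\lambda\le C\delta_n^p .
\end{equation}

$3^0$. \emph{A bound for all low levels when $\omega<\infty$.} For $C'\bar\delta_n\le\lambda\le1$ take $\kk=\kk(\lambda,(C'\bar\delta_n/\lambda)^{p_\alpha})$. If the constant $C'$ is large, then $x\ge C_*\log n$. For $\lambda>1$ keep the shape chosen for $\lambda=1$, and note that $B_\lambda$ decreases in $\lambda$. Since $\bar\delta_n^{p_\alpha}=\varepsilon_n^\omega$, we obtain
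\begin{equation}\label{profile}
\sm_\lambda\le C\min\big\{1,\ \varepsilon_n^\omega(\lambda\wedge1)^{-p_\alpha}\big\}\qquad\text{for all low levels.}
\end{equation}

$4^0$. \emph{Levels $\lambda\le1$ when $p=p_\alpha$.} Renumber the coordinates so that $\mathcal J=\{j:r_j=p\}$ comes first. Put $\lambda_\sharp=C'\bar\delta_n(\log n)^{-\varpi/p}$. For $\lambda_\sharp\le\lambda\le1$ take $\kk(\lambda,(\lambda_\sharp/\lambda)^p)$ and replace $k_j$, for $j\in\mathcal J$, by the smallest integer with $2^{-k_j\beta_j}\le\lambda_\sharp\log^{1/p}n$. As in \eqref{critvol}, $x\ge C_*\log n$ if $C'$ is large.

For $j\notin\mathcal J$ the $j$th term of \eqref{Bsplit}, multiplied by $\lambda^p$, is at most $C\lambda_\sharp^p$, and there are $O(\log n)$ levels. For $j\in\mathcal J$ the function $b_j$ does not depend on $\lambda$. Since $p>\bar r\ge s$,
\[
\sum_\lambda\lambda^{p-s}\int_Q|b_j|^s1\{|b_j|>c_*\lambda/d\}\le C\|b_j\|_p^p\le C\lambda_\sharp^p\log n .
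\]
Therefore
\begin{equation}\label{crit}
\sum_{\lambda\le1}\lambda^p\sm_\lambda\le C\bar\delta_n^p(\log n)^{1-\varpi}.
\end{equation}

$5^0$. \emph{Case A with $\omega>1$.} Let $\lambda_*=\varepsilon_n^{\tau(\infty)/(\alpha\tau(\alpha))}$, which tends to zero. Apply Lemma \ref{lem:approx}(b) with $v=C_*\varepsilon_n\lambda_*^{-\alpha}$. It gives a shape with $\|f-\Pi_\kk f\|_\infty\le C\lambda_*$ and with $x\ge C_*\log n$ for all $\lambda\ge\lambda_*$. Moreover $F_\lambda=0$ above the low levels. By Theorem \ref{th:oracle}, $\sm_\lambda=0$ for all $\lambda\ge C\lambda_*$.

By \eqref{glue}, $\|\hat f-f\|_\infty\le C(\lambda_*+\lambda_1)$ almost surely on $\Omega$, which settles $p=\infty$. For finite $p\le p_\alpha$, \eqref{goal} follows from \eqref{dense} or \eqref{crit}. For $p_\alpha<p<\infty$, \eqref{profile} bounds the sum by $C\varepsilon_n^\omega\lambda_*^{p-p_\alpha}=C\varphi_n^p$.

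$6^0$. \emph{Case A with $\omega\le1$.} Here $p<\infty$. We claim that
\begin{equation}\label{above1}
\sum_{\lambda>1}\lambda^p\sm_\lambda\le C\varepsilon_n^\omega .
\end{equation}
The levels below any fixed constant are covered by \eqref{profile}. If $r^*=\infty$, then $\|f\|_\infty\le L$, and the shape $\kk=0$ shows that $\sm_\lambda=0$ for $\lambda\ge C$. If $\omega=1$, apply Lemma \ref{lem:approx}(c) with $v=C_*\varepsilon_n$. It gives $\sm_\lambda\le C\varepsilon_ne^{-c\lambda}$ for the low levels $\lambda\ge C$, and $\sm_\lambda\le CF_\lambda\le Ce^{-c\lambda}$ for $\lambda>\log^2n$. This proves \eqref{above1}.

Now \eqref{goal} follows from \eqref{above1} together with \eqref{dense}, \eqref{crit} or \eqref{profile}, according as $p<p_\alpha$, $p=p_\alpha$ or $p>p_\alpha$.

$7^0$. \emph{Case B.} Here $p<r_\circ$, and $\Gamma_n^p=\lambda_\circ^{p-r_\circ}=n^{-\omega}\lambda_\circ^{p-\bar r}$ with $\lambda_\circ$ from \eqref{lcirc}. For every fixed $C$,
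\begin{equation}\label{slack}
n^{-\omega}\log^Cn=o(\varphi_n^p).
\end{equation}
For $p>\bar r$ this follows from the last expression for $\Gamma_n^p$. For $p\le\bar r<p_\alpha$ it follows from $\delta_n^p=n^{-\omega p/p_\alpha}$. By \eqref{dense}, \eqref{profile} and \eqref{slack}, the low levels contribute at most $C\varphi_n^p$.

By Lemma \ref{lem:approx}(d) and $\lambda_\circ\le n^{1/r_\circ}$, the last term in assertion 2) of Theorem \ref{th:oracle} contributes at most
\[
C\sum_\lambda\lambda^pn^{-1}\log(1+Cn\lambda^{-r_\circ})\le Cn^{p/r_\circ-1}\le C\Gamma_n^p .
\]
For $\lambda>\lambda_\circ$ we bound the minimum in that assertion by $F_\lambda$, and $\sum_{\lambda>\lambda_\circ}\lambda^pF_\lambda\le C\Gamma_n^p$.

It remains to treat the minimum for $\log^2n<\lambda\le\lambda_\circ$. Put $\mu=n^{-\omega}\lambda^{-\bar r}$, so that $\mu\le\lambda^{-r_\circ}$. The numbers $h_i$ in \eqref{sides} are then at most $1$ and have product $1/n$. So there is $\kk$ with $|\kk|=J$ and $2^{-k_i}\le2h_i$ for all $i$. Choose $j$ with $k_j\ge J/d$. By Lemma \ref{lem:approx}(a) and Chebyshev's inequality,
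\[
|\{|f-\Pi_{\kk-i\mathbf e_j}f|>\lambda\}|\le C\mu2^{i\beta_jr_j}.
\]
Also $e^{-c2^{k_j}/N_\lambda}\le\mu$. So the minimum is at most $CN_\lambda^b\mu$, where $b=\ell r^*$, and we are left with
\[
n^{-\omega}\sum_{\log^2n<\lambda\le\lambda_\circ}N_\lambda^b\,\lambda^{p-\bar r}.
\]
If $p\le\bar r$, this is covered by \eqref{slack}. If $p>\bar r$, it is at most $C\Gamma_n^p\log^bn$. This suffices outside the sampling zone, where $\Gamma_n/\delta_n$ is a negative power of $n$, and it proves the last sentence of the proposition. In the sampling zone $N_\lambda\le C$ for $\lambda\ge\sqrt{\lambda_\circ}$, so these terms add up to at most $C\Gamma_n^p$. The other terms are smaller than $\Gamma_n^p$ by a power of $n$.
\end{proof}

\subsection{Proof of the theorem}

$1^0$. \emph{The integers $N_\lambda$.} By Hoeffding's inequality, outside an event of probability $o(n^{-A})$, all high levels satisfy
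\[
\bP\{|Y_1|>\lambda\}\le\hat\pi_\lambda\le\bP\{|\xi_1|>\lambda/2\}+2g^*L/\lambda+2n^{-1/3}.
\]
The right side tends to zero uniformly in $\lambda$. By symmetry, $\bP\{|\xi_1|>\lambda\}\le2\bP\{|Y_1|>\lambda\}\le2\hat\pi_\lambda$. Hence \eqref{Ncond} holds, and $N_\lambda\le C\log n$. If $\bE|\xi_1|^a<\infty$, then $\hat\pi_\lambda\le C\lambda^{-(a\wedge1/3)}$, and so $N_\lambda\le C\log n/\log\lambda$.

$2^0$. \emph{The test of regularity.} Apply Lemma \ref{lem:cand} to $\bar f$, with the standard scores, for which $s=1$. Here $x\ge\sqrt n\,\bar\eta^2$. By Lemma \ref{lem:approx}(a), $B_{\bar\eta}(\kk)\le\|f-\Pi_\kk f\|_1/\bar\eta\le1$. So $\|\bar f-f\|_1\le C\bar\eta$ outside an event of probability $o(n^{-A})$.

Given group 1, the total variation distance between the law of a residual and $\varrho$ is then at most $C\int_QH_\varrho^{1/2}(\bar f-f)\le C\bar\eta^{\alpha/2}$. Let $p_i$ be the mass of the $i$th bin under $\varrho$. By Hoeffding's inequality, outside another event of probability $o(n^{-A})$,
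\[
\sum_{|i|\le1/\bar\eta+M}(\sqrt{\hat p_i}-\sqrt{p_i})^2\le\sum_{|i|\le1/\bar\eta+M}|\hat p_i-p_i|\le C\bar\eta^{\alpha/2}+Cn^{-1/3}/\bar\eta=o(M^{-2}).
\]
Hence $\sqrt U=\sqrt{U_0}+o(1/M)$, where $U_0$ is defined like $U$ with $p_i$ in place of $\hat p_i$.

Binning does not increase the Hellinger distance. So for $\alpha=2$ we have $U_0\le2H_\varrho(1/M)\le CM^{-2}$, and the noise is declared regular.

Let $\alpha<2$. Denote by $\bar\varrho$ and $\bar u$ the averages of $\varrho$ and $\sqrt\varrho$ over the bins. Since $\bar u\le\sqrt{\bar\varrho}$,
\[
\hh^2(\varrho,\bar\varrho)=\int(\bar\varrho-\bar u\sqrt{\bar\varrho})\le\int(\sqrt\varrho-\bar u)^2\le C\sup_{|t|\le M^{-2}}H_\varrho(t)\le CM^{-2\alpha}.
\]
Therefore $\sum_{i\in\mathbb Z}(\sqrt{p_i}-\sqrt{p_{i+M}})^2=2H_{\bar\varrho}(1/M)\ge cM^{-\alpha}$. The terms with $|i|>1/\bar\eta$ add up to $o(M^{-2})$, because a piecewise smooth density has a moment of positive order. So $U\ge cM^{-\alpha}$, and the noise is not declared regular.

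$3^0$. \emph{The density $\hat\nu$ when $\alpha<2$.} Put $s=\alpha\vee1\le\min_jr_j$ and $m=1\vee q/\alpha$. For a triple $a$ put
\[
\mathsf b_a=\int_Q\hh^2\big(\varrho(\cdot-f(x)),p_a(\cdot|x)\big)dx .
\]
Take $\nu\in\mathcal Q_n$ with $\hh^2(\varrho,\nu)\le C/n$. By Lemma \ref{lem:score}(ii), the scores $\psi^\nu$ satisfy Assumption \ref{ass} with $\lambda_0\le Cn^{-1/\alpha}=o(\delta_n)$. Take a mesh $\eta\asymp\delta_n$ and the shape $\kk=\kk(\eta,1)$, with $\eta/\delta_n$ so large that $nv_\kk\sigma_\eta\ge1$. Then $nv_\kk\ge\eta^{-\alpha}$ and $B_\eta(\kk)\le\|f-\Pi_\kk f\|_s^s/\eta^s\le C$.

For $a=(\nu,\kk,\eta)$, Lemma \ref{lem:cand} gives $\|\tilde f_a-f\|_s^s\le C\delta_n^s(1+S)$. Since $\mathsf b_a\le C/n+C\|\tilde f_a-f\|_s^\alpha$, we get $\|\mathsf b_a\|_{(m)}\le C\delta_n^\alpha$.

Given group 1, inequality \eqref{hell} of the Appendix shows that \eqref{tourmom} applies to the tournament on the triples with $\mathsf b=\mathsf b_a$. By Lemma \ref{lem:dict}, the logarithm of the number of triples is at most $Cn^{1/(2\ell+1)}\le Cn\delta_n^\alpha$. The winner $\hat a$ satisfies $\mathsf b_{\hat a}\le2\mathsf b_a+2\dist(a,\hat a)$. Hence $\|\mathsf b_{\hat a}\|_{(m)}\le C\delta_n^\alpha$.

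We now use symmetry to remove the shift. For $u\in\bR$ put $\mathsf e=\hh(\varrho(\cdot-u),\hat\nu)=\hh(\varrho(\cdot+u),\hat\nu)$. Then $H_\varrho(u)\le CH_\varrho(2u)\le C\mathsf e^2$, and so $\hh(\varrho,\hat\nu)\le H_\varrho^{1/2}(u)+\mathsf e\le C\mathsf e$. Applying this at each $x$ gives $\hh^2(\varrho,\hat\nu)\le C\mathsf b_{\hat a}$. By Lemma \ref{lem:score}(ii), the scores $\psi^{\hat\nu}$ satisfy Assumption \ref{ass} with nonrandom constants and a random $\lambda_0$ such that
\[
\|\lambda_0\|_{(q)}\le C\delta_n .
\]

$4^0$. \emph{Conclusion.} The exceptional events of $1^0$ and $2^0$ contribute at most $Cn^{1-A/q}\le C\varphi_n$ to the risk. Outside them, apply Proposition \ref{prop} conditionally on groups 1 and 2. For $\alpha=2$ the scores are $\psi^0$, with $s=1$ and $\lambda_0=0$. For $\alpha<2$ they are $\psi^{\hat\nu}$, and $3^0$ applies. In both cases the risk is at most $C(\varphi_n+\delta_n)\le C\varphi_n$. The last sentence of the theorem follows from the last sentence of the proposition. \qed

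\section{Appendix}

\subsection{Proof of Lemma \ref{lem:spike}}

The commuting operators $I-\Pi_\kk$ and $I-\Pi_{\kk'}$ annihilate $\mathcal V_\kk$ and $\mathcal V_{\kk'}$ respectively. So their product annihilates $u$, that is,
\[
u=\Pi_\kk u+\Pi_{\kk'}u-\Pi_{\kk\wedge\kk'}u .
\]
Let $u\neq0$, $D=\{|u|\ge c_1\|u\|_\infty\}$ and $v=v_\kk\wedge v_{\kk'}$. The average of $|u|$ over a cell of any of these three shapes is at most $\|u\|_\infty(c_1+|D|/v)$. By \eqref{proj}, $1\le3C_\Pi(c_1+|D|/v)$, which gives $|D|\ge c_1v$. \qed

\subsection{Proof of Lemma \ref{lem:score}}

(i) The function $\Lambda(u)=\bE\tanh(\xi_1+u)$ is odd and has a continuous derivative with values in $(0,1]$. So $c(u\wedge1)\le\Lambda(u)\le u\wedge1$ for $u\ge0$. By symmetry we may assume $t<t'$. The mean of the score is then $(\lambda\wedge1)\Lambda(\theta-(t+t')/2)$.

If $|\theta-t|\le\lambda/4$, the mean is at most $-(\lambda\wedge1)\Lambda(\lambda/4)\le-c(\lambda\wedge1)^2$. In any case it is at most $\lambda|\theta-t|$ for $\lambda\le1$, and at most $1$ for $\lambda>1$. The second moment is at most $(\lambda\wedge1)^2$. The assertions follow. For $\lambda>1$ these bounds give Assumption \ref{ass} with any $\alpha$ and $s$.

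(ii) Let $p_0,p_1,p_2$ be densities. Write $\phi=\phi(p_1,p_2)$, $\mathsf a=\hh^2(p_1,p_2)$ and $\mathsf b=\hh^2(p_0,p_1)$. We first prove the following version of the inequalities of \cite{BB}:
\begin{equation}\label{hell}
\int\phi\,p_0\le-\mathsf a/4+18\mathsf b,\qquad\int\phi^2p_0\le4\mathsf a+4\mathsf b .
\end{equation}
We have $\int\phi(p_1-p_2)=-2\mathsf a$ and
\[
\int\phi(p_1+p_2)=\frac12\int(p_2-p_1)+\frac12\int\phi(\sqrt{p_2}-\sqrt{p_1})^2\le\mathsf a .
\]
So $\int\phi p_1\le-\mathsf a/2$. Also $\int\phi^2p_1\le2\mathsf a$. Writing $p_0-p_1=(\sqrt{p_0}-\sqrt{p_1})^2+2\sqrt{p_1}(\sqrt{p_0}-\sqrt{p_1})$, we get
\[
\int\phi(p_0-p_1)\le2\mathsf b+4\sqrt{\mathsf a\mathsf b}\le\mathsf a/4+18\mathsf b .
\]
This proves the first bound. The second follows from $p_0\le2p_1+2(\sqrt{p_0}-\sqrt{p_1})^2$.

Let now $\lambda_0<\lambda\le1$. If the constant in the definition of $\lambda_0$ is large, then $\hh^2(\varrho,\nu)$ is at most a prescribed small multiple of $\lambda^\alpha$. Since $|H_\nu^{1/2}-H_\varrho^{1/2}|\le2\hh(\varrho,\nu)$, the number $\underline H=\inf_{u\ge\lambda}H_\nu(u)$ is of order $\lambda^\alpha$.

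Apply \eqref{hell} to $\varrho(\cdot-\theta)$, $\nu(\cdot-t)$ and $\nu(\cdot-t')$. The weight in $\psi^\nu_\lambda$ is at most $1$. So the mean of the score is at most $-\underline H/4+18\mathsf b$, and its second moment is at most $4\underline H+4\mathsf b$. Here
\[
\mathsf b\le2\hh^2(\varrho,\nu)+C|\theta-t|^\alpha\le2\hh^2(\varrho,\nu)+Cc_0^\alpha\lambda^\alpha+Cc_0^{\alpha-s}\lambda^\alpha z_\lambda(\theta-t).
\]
It remains to take $c_0$ small. \qed

\subsection{Proof of Lemma \ref{lem:approx}}

(a) Put $b_j=\Pi^1_{k_1}\cdots\Pi^{j-1}_{k_{j-1}}(I-\Pi^j_{k_j})f$. The one-dimensional projections are uniformly bounded in every $\bL_r$. A Steklov mean in the $j$th variable \cite[Chapter 6, \S2]{DL} gives a decomposition $f=f'+f''$ with
\[
\|f'\|_{r_j}+2^{-k_j\ell}\|\partial_j^\ell f''\|_{r_j}\le C\sup_{|u|\le2^{-k_j}}\|\Delta^\ell_{u,j}f\|_{\bL_{r_j}(\bR^d)}\le C2^{-k_j\beta_j}.
\]
Apply the boundedness of $I-\Pi^j_{k_j}$ to $f'$ and Taylor's formula to $f''$.

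(b)--(d) In (d), if $r_\circ=r^*$, use $\|f\|_{r^*}\le L$. We may thus assume there that $r^*<r_\circ=\bar r/(1-\omega)$. Put $a=\beta\tau(\infty)$. In the three cases we have $a>0$, $a=0$ and $a=-1/r_\circ$ respectively. In each of them the numbers $\gamma_j=(a+1/r_j)/\beta_j$ are nonnegative, and their sum is $1$.

For $i\ge0$ let $\kk(i)=(\lfloor i\gamma_j\rfloor)_j$ and $f_i=\Pi_{\kk(i)}f$. These shapes increase with $i$, and $v_{\kk(i)}\ge2^{-i}$. By (a), $f-f_i=\sum_jb_j$ with $\|b_j\|_{r_j}\le C2^{-i(a+1/r_j)}$. Chebyshev's inequality gives
\[
|\{|f-f_i|>C2^{-ia}\}|\le C2^{-i}.
\]
Since $f_{i+1}-f_i=\Pi_{\kk(i+1)}(f-f_i)$, \eqref{proj} and H\"older's inequality give
\[
\|f_{i+1}-f_i\|_\infty\le C\sum_j2^{i/r_j}\|b_j\|_{r_j}\le C2^{-ia},\qquad\|f_0\|_\infty\le C .
\]
If $a>0$, the $f_i$ converge uniformly, their limit is $f$, and $\|f-f_i\|_\infty\le C2^{-ia}$. If $a=0$, then $|f-f_i|\le|f-f_{i+t}|+Ct$ for integers $t\geq0$, so $|\{|f-f_i|>C(t+1)\}|\le C2^{-i-t}$. Taking $i=\lfloor\log_2(1/v)\rfloor$ or $i=0$ proves (b) and (c). If $a=-1/r_\circ$, then $\|f_i\|_\infty\le C2^{i/r_\circ}$, so $|\{|f|>C2^{i/r_\circ}\}|\le C2^{-i}$. This proves (d). \qed

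\subsection{Proof of Lemma \ref{lem:dict}}

There are at most $(3n^{2M})^G$ sets of knots. For each of them the functions $u$ lie on a unit sphere of dimension at most $G(M+1)$. Hence $\log\#\mathcal Q_n\le CG\log^2n\le Cn^{1/(2\ell+1)}$.

Let $\varrho$ be piecewise smooth. By Markov's inequality, the set $\{y:n^{-1/a}\le\mathsf d(y)\le n^{1/a}\}$ carries all the mass of $\varrho$ except at most $C/n$. Cover it by $O(\sqrt G\log n)$ nonoverlapping intervals with endpoints in the grid, each of length at most $G^{-1/2}$ times its distance to $\mathcal S$.

On each interval replace $\sqrt\varrho$ by a Taylor polynomial of degree $m-1$, and replace it by zero elsewhere. On the intervals the error is at most $C_mG^{-m/2}n^{1/a}$, and their total length is at most $Cn^{1/a}$. For a large fixed $m$ the squared $\bL_2$ error is therefore at most $C/n$.

Taking the even part doubles the number of knots at most, and does not increase the error. Normalizing and passing to the separated subset multiplies the error bound by a constant. Finally, $\hh^2(\varrho,u^2)\le\frac12\int(\sqrt\varrho-u)^2$. \qed

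\subsection{The noises of Problems V--VII}\label{sub:ex}

Regularity in \cite{L15} means that $\int\varrho(y+u)\varrho(y+v)\varrho(y)^{-1}dy\le1+C|uv|$ for small $u,v$. Taking $u=v$ bounds the $\chi^2$-divergence between $\varrho(\cdot-t)$ and $\varrho$ by $Ct^2$. This divergence dominates both $H_\varrho(t)$ and the integral in \eqref{KL}. Conversely, $H_\varrho(t)\ge ct^2$ near zero for every density, because $H_\varrho^{1/2}$ is subadditive and bounded away from zero on $[1,2]$.

For the uniform density on $[-1,1]$ we have $H_\varrho(t)=|t|/2$ when $|t|\le2$. It is piecewise smooth with $\mathcal S=\{-1,1\}$.

The density $\varrho_\gamma$ is piecewise smooth with $\mathcal S=\{0\}$. For $|t|\le1$ we have $\big||y-t|^\gamma-|y|^\gamma\big|\le1$. So $H_{\varrho_\gamma}(t)$ and the $\chi^2$-divergence are both of the order of
\[
\int\varrho_\gamma(y)\big(|y-t|^\gamma-|y|^\gamma\big)^2dy .
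\]
The substitution $y=tu$ shows that this integral is of order $|t|^{1+2\gamma}$, since $\gamma<1/2$.

\end{document}
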